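# Exact tests of τ–μ universality in $B_c\to D_s^{(*)}\ell^+\ell^-$ through visible momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** The τ/μ ratios of the rate, the forward-backward asymmetry and the helicity fraction in $B_c\to D_s^{*}\ell^+\ell^-$ have been proposed as probes of lepton flavor universality (LFU). Their predictions depend on hadronic models, and their measurement presupposes reconstructed τ momenta. We remove both restrictions. First, we find all conditions that LFU imposes on the τ and μ angular distributions at fixed $q^2$ when the hadronic amplitudes are arbitrary: nine sum rules and one explicit family of inequalities. These give the exact allowed range of the three conventional ratios. Second, we show that every smoothly weighted observable of the τ momenta equals the average of a bounded function of visible momenta, whatever the spin state of the τ pair. The LFU conditions can therefore be tested, and the $\psi(2S)$ removed, without the $B_c$ momentum, vertex information or a decay model. The results hold to all orders in QCD and at leading order in QED, and they also apply to $B\to K^{(*)}\ell^+\ell^-$.

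## 1 Introduction

The transition $b\to s\ell^+\ell^-$ first occurs at one loop in the standard model (SM), which makes it sensitive to new physics (NP). Global fits favor couplings that are nearly equal for electrons and muons [1]. The τ couplings are largely untested.

Salam, Ahmed, Khalid and Rehman [2] studied this question in $B_c\to D_s^{(*)}\ell^+\ell^-$. They computed the ratios $R_{D_s^*}$, $R^{\tau\mu}_{A_{FB}}$ and $R^{\tau\mu}_{f_L}$ with quark-model form factors and without weak annihilation. A recent update [3] compares three quark models and estimates annihilation and charmonium effects. It finds that the non-resonant $R_{D_s^*}$ agrees among the models to about $\pm4\%$.

Two difficulties remain. The first is that these ratios also respond to universal NP, because the τ is heavy [4]. Ratios of optimized observables avoid this [5], since the lepton mass factors out of most angular coefficients [6, 7]. To our knowledge, it has not been determined what LFU implies for the other coefficients, including the rate itself.

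The second difficulty is that all these observables are defined through τ momenta. At a hadron collider $q^2$ is not reconstructed with useful precision. The latest predictions for $B\to K^{(*)}\tau^+\tau^-$ therefore integrate over the $\psi(2S)$ with a fitted amplitude model [8]. Unfolding by simulation needs the τ spin state, which depends on the amplitudes under test.

In this study we address both points. The nine sum rules below follow from known angular coefficients [5–7], and we do not claim them as new. Our new results are the complete set of LFU conditions (Results 1 and 2) and their exact measurement from visible momenta (Result 3).

Result 1 combines the $U(2)$ symmetry of the massless distribution [9] with the Takagi argument used for concurrence and fidelity in quantum information [10]. Result 3 belongs to a line of work that infers parent kinematics from daughter distributions. Examples are $\pi^0$ spectra [11], weight functions for parent masses [12], mean τ momenta with spin effects neglected [13], and τ polarimetry at known $q^2$ [14]. The new step is to cancel the spin dependence exactly, using the spread of hadronic masses in τ decay.

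Section 2 contains the framework and the derivations. Section 3 applies them to published predictions and NP scenarios, and Section 4 concludes.

## 2 Theoretical Description

### 2.1 The Decay Amplitude for $B_c\to D_s^*\ell^+\ell^-$

We use the vector and axial-vector operator basis of Ref. [2]. At leading order in QED the amplitude is

$$\mathcal M\propto V^\mu\,\bar\ell\gamma_\mu\ell+A^\mu\,\bar\ell\gamma_\mu\gamma_5\ell .\tag{1}$$

Dipole operators, charm loops, charmonia and weak annihilation reach the leptons through one photon. They contribute only to $V^\mu$, and equally for all leptons.

Let $M$ be the $B_c$ mass, $k$ and $m$ the $D_s^*$ momentum and mass, and $p_\mp$ the $\ell^\mp$ momenta. We write $q=p_-+p_+$, $\beta=\beta_\ell=\sqrt{1-4m_\ell^2/q^2}$, and $\lambda=\lambda(M^2,m^2,q^2)$ for the Källén function. The $D_s^*$ and the τ are treated as narrow, and each $B_c$ charge is considered separately.

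### 2.2 Matrix Elements and Form Factors

In the dilepton frame, let $\hat z$ point along the $D_s^*$. Let $\hat e$ be a linear polarization vector in the $D_s^*$ rest frame, and define the orthogonal vectors

$$\vec f_0=(\hat e\cdot\hat z)\hat z,\qquad \vec f_\parallel=\frac{\hat e-\vec f_0}{\sqrt2},\qquad \vec f_\perp=\frac{\hat z\times\hat e}{\sqrt2}.\tag{2}$$

Rotational symmetry about $\hat z$ gives $\vec V=\sum_iV_i\vec f_i$ and $\vec A=\sum_iA_i\vec f_i$. The time component of $A^\mu$ is $A_t\,\hat e\cdot\hat z$, and that of $V^\mu$ drops out by current conservation. In terms of the total Wilson coefficients,

$$V_i=(C_{9\ell}+s_iC'_{9\ell})F_i+H_i,\qquad A_i=(C_{10\ell}+s_iC'_{10\ell})F_i,\tag{3}$$

where $s_\perp=1$ and $s_0=s_\parallel=s_t=-1$. The $F_i(q^2)$ are the local form factors, including all normalization factors except the lepton velocity. With convention (2), $F_\perp$ carries a factor $i$. The $H_i(q^2)$ collect everything mediated by the photon.

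LFU means that the seven amplitudes $V_i,A_i,A_t$ are the same for μ and τ. Unless stated otherwise, we treat them as arbitrary complex numbers.

### 2.3 Helicity Amplitudes and Angular Distribution

Let $\hat n$ be the $\ell^-$ direction, with $\cos\theta=\hat n\cdot\hat z$. The lepton trace gives

$$\frac{d\Gamma}{dq^2\,d\Omega_n\,d\Omega_e}=\frac{9\beta}{32\pi^2}\left[(1-\beta^2)W_0+\beta W_1+\beta^2W_2\right],\tag{4}$$

$$W_0=|\vec V|^2+|A_t|^2f_0^2,\qquad W_1=2\,\mathrm{Im}\,\hat n\cdot(\vec V^*\times\vec A),\qquad W_2=|\hat n\times\vec V|^2+|\hat n\times\vec A|^2.\tag{5}$$

The overall sign of $W_1$ is conventional. For $D_s^*\to D_s\pi^0$, $\hat e$ is the $D_s$ direction. For $D_s^*\to D_s\gamma$ one makes the invertible replacement $e_ae_b\to\frac12(\delta_{ab}-e_ae_b)$.

We introduce the Hermitian $3\times3$ matrix

$$\rho_{ij}=\mathrm{Re}(V_iV_j^*+A_iA_j^*)+i\,\mathrm{Im}(V_iA_j^*+A_iV_j^*).\tag{6}$$

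It determines $W_1$ and $W_2$:

$$W_1=\sum_{ij}\mathrm{Im}\rho_{ji}\;\hat n\cdot(\vec f_i\times\vec f_j),\qquad W_2=\sum_{ij}\mathrm{Re}\rho_{ij}\,(\hat n\times\vec f_i)\cdot(\hat n\times\vec f_j).\tag{7}$$

The term $W_0$ contains two further numbers, $|V_0|^2+|A_t|^2$ and $|V_\parallel|^2+|V_\perp|^2$. The eleven angular functions in Eq. (4) are linearly independent polynomials in $\hat n,\hat e,\hat z$. Each coefficient is therefore a moment with a polynomial weight.

### 2.4 Forward-Backward Asymmetry and Helicity Fraction

Set $\rho_L=\rho_{00}$, $\rho_T=\rho_{\parallel\parallel}+\rho_{\perp\perp}$ and $Y=\mathrm{Im}\rho_{\perp\parallel}$. From here on, $\Gamma$ denotes a rate per unit $q^2$. Integrating over $\hat e$, the longitudinal and transverse rates are

$$\begin{aligned}\frac{d\Gamma_L}{d\cos\theta}&=\tfrac34\beta\left[(1-\beta^2)(|V_0|^2+|A_t|^2)+\beta^2\rho_L\sin^2\theta\right],\\ \frac{d\Gamma_T}{d\cos\theta}&=\tfrac34\beta\left[(1-\beta^2)(|V_\parallel|^2+|V_\perp|^2)+2\beta Y\cos\theta+\tfrac12\beta^2\rho_T(1+\cos^2\theta)\right].\end{aligned}\tag{8}$$

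Hence, with $\Gamma=\Gamma_L+\Gamma_T$ and $f_L=\Gamma_L/\Gamma$,

$$\Gamma_{L,T}=c_1\rho_{L,T}+c_2\,d_{L,T},\qquad A_{FB}\,\Gamma=\tfrac32\beta^2Y,\tag{9}$$

$$\begin{gathered}c_1=\tfrac14\beta(3+\beta^2),\qquad c_2=\tfrac34\beta(1-\beta^2),\qquad d_L=D_L+2|A_t|^2,\qquad d_T=D_T,\\ D_L=|V_0|^2-|A_0|^2,\qquad D_T=\sum_{i=\parallel,\perp}\left(|V_i|^2-|A_i|^2\right).\end{gathered}\tag{10}$$

The eleven observables are thus $\rho$, $d_L$ and $d_T$. For muons above the τ-pair threshold, $c_2<0.003$, so we take the muon data to consist of $\rho^\mu$ alone. Below, $\beta$, $c_1$ and $c_2$ without a label refer to the τ.

### 2.5 Lepton Flavor Universality Ratios

Since $\rho$ contains no lepton mass, LFU gives nine real sum rules,

$$\rho^\tau=\rho^\mu.\tag{11}$$

Three of them replace the ratios of Ref. [2]. For any window function $w(q^2)$, LFU implies

$$\mathcal R_\Gamma=\frac{\int w\,\mathrm{tr}\rho^\tau}{\int w\,\mathrm{tr}\rho^\mu}=1,\qquad \mathcal R_{FB}=\frac{\int w\,Y^\tau}{\int w\,Y^\mu}=1,\qquad \mathcal R_L=\frac{\int w\,\rho_L^\tau}{\int w\,\rho_L^\mu}=1,\tag{12}$$

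whenever the denominators are nonzero.

To extract these quantities, let $\cos\theta_D=\hat e\cdot\hat z$. The longitudinal projector is $\Pi=2-5\cos^2\theta_D$ for $D_s\gamma$, and $\Pi=\frac12(5\cos^2\theta_D-1)$ for $D_s\pi^0$. Equation (8) then gives, for either lepton,

$$\beta_\ell^3\rho_L=-5\!\int\! d\Gamma\,P_2(\cos\theta)\,\Pi,\quad \beta_\ell^3\,\mathrm{tr}\rho=5\!\int\! d\Gamma\,P_2(\cos\theta)(2-3\Pi),\quad \beta_\ell^2Y=\int\! d\Gamma\cos\theta.\tag{13}$$

#### 2.5.1 The complete set of conditions

The τ mode also measures $d_L$ and $d_T$, which have no measurable muon counterpart. For real $b=\mathrm{diag}(b_L,b_T,b_T)$, define

$$\mathcal F_b(\rho)=\sum_a\sqrt{x_a},\qquad x_a=\text{eigenvalues of }\rho\,b\,\bar\rho\,b,\tag{14}$$

where the bar denotes complex conjugation. For $b=\mathbb 1$ this is the Uhlmann fidelity of $\rho$ and $\bar\rho$.

**Result 1.** *Fix $4m_\tau^2<q^2<(M-m)^2$, and let $\rho^\mu$ arise from an amplitude of the form (1). A common set of amplitudes reproduces $\rho^\mu$ and the τ observables $(\rho^\tau,d_L,d_T)$ if and only if Eq. (11) holds and*

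$$b_Ld_L+b_Td_T\ \ge\ -\mathcal F_b(\rho^\mu)\qquad\text{for all }b_L\ge0,\ b_T\in\mathbb R.\tag{15}$$

*Derivation.* Regard $V$ and $A$ as three-component columns, and form the $3\times2$ matrix

$$Z=\tfrac1{\sqrt2}\,\big(V+A,\ \bar V-\bar A\big).\tag{16}$$

The map $(V,A)\to Z$ is a bijection. Direct multiplication gives $ZZ^\dagger=\rho$ and $|V_i|^2-|A_i|^2=2\,\mathrm{Re}(Z_{i1}Z_{i2})$. The amplitudes that share a given $\rho$ are therefore exactly $ZU$ with $U\in U(2)$. For these,

$$b_LD_L+b_TD_T=\mathrm{Re\,tr}(XS),\qquad X=U\sigma_1U^T,\qquad S=Z^TbZ.\tag{17}$$

Let $K\subset\mathbb R^2$ be the compact set of attainable pairs $(D_L,D_T)$. We determine it in two steps.

*(i) Extreme values.* Takagi's factorization [15] states that a complex symmetric matrix equals $Q\Sigma Q^T$, with $Q$ unitary and $\Sigma$ the diagonal matrix of its singular values. In particular, every symmetric unitary matrix, including $\sigma_1$, has the form $QQ^T$. So $X$ runs over all symmetric unitary matrices.

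Write $S=Q\Sigma Q^T$. Then $|\mathrm{tr}XS|\le\mathrm{tr}\Sigma$, and $X=\pm\bar QQ^\dagger$ gives $\mathrm{tr}XS=\pm\mathrm{tr}\Sigma$. The matrix $S^\dagger S=Z^\dagger b\bar\rho bZ$ has the same nonzero eigenvalues as $\rho b\bar\rho b$, so $\mathrm{tr}\Sigma=\mathcal F_b$. The extreme values of Eq. (17) are $\pm\mathcal F_b$.

*(ii) Convexity.* Every symmetric unitary $2\times2$ matrix is $e^{i\varphi}(s_1+is_2\sigma_1+is_3\sigma_3)$ with $\vec s$ a real unit vector. Thus $D_L$ and $D_T$ are real bilinear forms in $\vec a=(\cos\varphi,\sin\varphi)$ and $\vec s$.

At fixed $\vec a$ they define a linear map $\mathbb R^3\to\mathbb R^2$. This map has a kernel, so the unit sphere and the unit ball have the same image. It follows that $K$ is star-shaped about the origin.

On the sphere $|\vec a|^2+|\vec s|^2=2$ in $\mathbb R^5$ we have $|\vec a||\vec s|\le1$, with equality for unit vectors. The image of this sphere under the two forms is therefore also $K$. By Brickman's theorem [16], the image of a sphere in $\mathbb R^n$, $n\ge3$, under two real quadratic forms is convex. Hence $K$ is convex.

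Finally, $A_t$ does not enter $\rho$. The attainable set of $(d_L,d_T)$ is thus $K$ translated by all $(x,0)$ with $x\ge0$. This set is closed and convex, so it is the intersection of its supporting half-planes. By step (i), these are Eq. (15). ∎

The inequalities remain necessary when $\rho$ and $d_{L,T}$ are integrated with any $w\ge0$. In that case $Z$ becomes an operator from $L^2(w\,dq^2)\otimes\mathbb C^2$ to $\mathbb C^3$. It satisfies $ZZ^\dagger=\int w\rho$, and the trace-norm bound in step (i) still applies.

Taking $b=\mathbb 1$ gives the best lower bound on the τ rate that follows from $\rho^\mu$:

$$\Gamma^\tau\ \ge\ c_1\,\mathrm{tr}\rho^\mu-c_2\,\mathcal F_{\mathbb 1}(\rho^\mu).\tag{18}$$

No upper bound exists while $A_t$ is free. One local form-factor ratio, $t=|F_t/F_0|^2$, supplies it. By Eq. (3), $|A_t|^2=t|A_0|^2$, so $d_L=t\rho_L+(1-t)D_L$. The τ rate then fills exactly the interval

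$$\left|\Gamma^\tau-c_1\,\mathrm{tr}\rho^\mu-c_2\,t\rho_L^\mu\right|\le c_2\,\mathcal F_b(\rho^\mu),\qquad b=\mathrm{diag}(1-t,1,1).\tag{19}$$

#### 2.5.2 Exact range of the conventional ratios

Suppose that only the three observables of Ref. [2] are measured. Write $R=\Gamma^\tau/\Gamma^\mu$ and $f_T=1-f_L$, and neglect $m_\mu$.

**Result 2.** *At fixed $q^2$ and given muon observables, LFU allows exactly those triples $(R,A_{FB}^\tau,f_L^\tau)$ that satisfy*

$$\begin{gathered}R\,A_{FB}^\tau=\beta^2A_{FB}^\mu,\qquad R\,f_L^\tau\ge\beta^3f_L^\mu,\qquad \left|R\,f_T^\tau-c_1f_T^\mu\right|\le c_2\,\delta,\\ \delta=\sqrt{(f_T^\mu)^2-\tfrac{16}9(A_{FB}^\mu)^2}.\end{gathered}\tag{20}$$

*Every such triple is attained with real form factors and without strong phases.*

*Derivation.* The first relation follows from Eq. (9). The second follows from $d_L\ge-\rho_L$ and $c_1-c_2=\beta^3$. Real $V_0,A_0,A_t$ attain every value $d_L\ge-\rho_L$.

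For the third, let $v$ and $a$ be the norms of $(V_\parallel,V_\perp)$ and $(A_\parallel,A_\perp)$. The Cauchy–Schwarz inequality gives $|Y|\le va$. Since $4v^2a^2=\rho_T^2-D_T^2$, this reads $D_T^2\le\rho_T^2-4Y^2$, which is the third relation.

Conversely, choose $v$ and $a$ to give the desired $\rho_T$ and $D_T$. Take the $\parallel$ amplitudes real and the $\perp$ amplitudes imaginary. Then $Y$ is the scalar product of two real vectors of lengths $v$ and $a$, and it takes every value in $[-va,va]$. The longitudinal and transverse amplitudes can be chosen independently. ∎

### 2.6 Observables from Visible Momenta

We select decays $\tau\to h\nu$ in which $h$ is a spin-one hadronic system with mass $m_h$ in a fixed interval. Examples are $\pi\pi^0$ and $3\pi$, up to their small spin-zero components. The letter $h$ also denotes the total momentum of this system. We write

$$v=p/m_\tau,\qquad u=h/m_h,\qquad \eta=\ln(m_\tau/m_h).$$

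Let $\mathcal B_h$ be the selected branching fraction. Let $\langle\cdot\rangle$ be the average over the selected $\eta$ distribution, which is measured in ordinary τ decays. We assume that it has a positive continuous density on an interval $[\eta_1,\eta_2]\subset(0,\infty)$.

In the τ rest frame, $u=(\cosh\eta,\ \hat h\sinh\eta)$. After integration over the internal hadronic variables, the direction $\hat h$ is distributed according to the spin matrix [17]

$$\frac{d\Omega_h}{4\pi}\,(1\pm\kappa\,\vec\sigma\cdot\hat h),\qquad \kappa=\frac{m_\tau^2-2m_h^2}{m_\tau^2+2m_h^2}=\frac{e^{2\eta}-2}{e^{2\eta}+2},$$

where the sign depends on the τ charge.

**Result 3.** *Let $g$ be any smooth function of $p_-$, $p_+$ and the momenta of the $D_s^*$ and its decay products, evaluated in the $D_s^*$ rest frame. There is a bounded function $\hat g$, in which $p_\pm$ are replaced by the visible momenta $h_\pm$, such that*

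$$\frac1{\mathcal B_h^2}\int dq^2\,d\Gamma_{\rm selected}\ \hat g=\int dq^2\,d\Gamma^\tau\,g\tag{21}$$

*for every production amplitude and every spin state of the τ pair.*

*Derivation.* We first treat one τ and powers of a light-cone momentum, and then superpose these.

*(i) One decay.* Let $N$ be a future-pointing null vector. In the τ rest frame write $N=(v\cdot N)(1,-\hat s)$ and $x=\hat h\cdot\hat s$. Then $u\cdot N=(v\cdot N)(\cosh\eta+x\sinh\eta)$, and integration over $\hat h$ gives

$$\int\frac{d\Omega_h}{4\pi}(1\pm\kappa\,\vec\sigma\cdot\hat h)(u\cdot N)^z=(v\cdot N)^z\left[\phi_z\pm\frac{\psi_z}{z+2}\,\vec\sigma\cdot\hat s\right],\tag{22}$$

$$\phi_z(\eta)=\frac{\sinh(z+1)\eta}{(z+1)\sinh\eta},\qquad \psi_z(\eta)=\kappa(\eta)\,\phi_z'(\eta).$$

We need $z=1,2,\dots$ and $z=-1+i\nu$ with $\nu$ real. In all these cases $\phi_z$ and $\psi_z$ are real.

*(ii) Cancelling the spin.* The functions $\phi_z$ and $\psi_z$ are linearly independent on $[\eta_1,\eta_2]$. Both are real-analytic, so a linear relation would extend to $\eta=0$, where $\phi_z=1$ and $\psi_z=0$. The coefficient of $\phi_z$ must then vanish. So must that of $\psi_z$, because $\phi_z$ is not constant.

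We may therefore define

$$\omega_z(\eta)=\frac{\langle\psi_z^2\rangle\,\phi_z(\eta)-\langle\phi_z\psi_z\rangle\,\psi_z(\eta)}{\langle\phi_z^2\rangle\langle\psi_z^2\rangle-\langle\phi_z\psi_z\rangle^2},\qquad \omega_0=1.\tag{23}$$

It obeys $\langle\omega_z\phi_z\rangle=1$ and $\langle\omega_z\psi_z\rangle=0$. Equation (22) becomes the $2\times2$ matrix identity

$$\left\langle\int\frac{d\Omega_h}{4\pi}(1\pm\kappa\,\vec\sigma\cdot\hat h)\;\omega_z(\eta)\,(u\cdot N)^z\right\rangle=(v\cdot N)^z\,\mathbb 1.\tag{24}$$

For the pair, the decay distribution is the trace of the $4\times4$ production spin matrix with the tensor product of the two decay matrices. Each factor (24) is proportional to the identity. Polarizations and spin correlations therefore drop out, and the replacement

$$(v_\pm\cdot N_\pm)^{z_\pm}\ \to\ \omega_{z_\pm}(\eta_\pm)\,(u_\pm\cdot N_\pm)^{z_\pm}$$

leaves the average unchanged at every fixed $p_-,p_+$. This already proves Eq. (21) for polynomial $g$, since integer powers of $v\cdot N$ span the polynomials on $v^2=1$.

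*(iii) Growth of the weights.* For $z=-1+i\nu$ and large $|\nu|$, uniformly on the interval,

$$\sqrt{1+\nu^2}\,\phi_z=\frac{\sin|\nu|\eta}{\sinh\eta}+O(\nu^{-2}),\qquad \psi_z=\frac{\kappa\cos\nu\eta}{\sinh\eta}+O(\nu^{-1}).$$

By the Riemann–Lebesgue lemma, the Gram matrix of these two functions tends to $\frac12\,\mathrm{diag}\big(\langle\sinh^{-2}\eta\rangle,\langle\kappa^2\sinh^{-2}\eta\rangle\big)$. The limit is invertible. The matrix is also continuous and invertible at every finite $\nu$, by step (ii). Its inverse is thus uniformly bounded, and $|\omega_{-1+i\nu}|\le C(1+|\nu|)$.

*(iv) Superposition.* In the $D_s^*$ rest frame the physical τ momenta fill a compact set. We can therefore take $g$ to have compact support in $v_-$ and $v_+$. For a smooth, compactly supported function on the mass hyperboloid, Fourier inversion [18] states that, with $N=(1,\hat N)$,

$$g(v)=\int_0^\infty\frac{\nu^2d\nu}{(2\pi)^3}\int d\Omega_N\,\tilde g(\nu,N)\,(v\cdot N)^{-1+i\nu},\qquad \tilde g=\int\frac{d^3v}{v^0}\,g(v)\,(v\cdot N)^{-1-i\nu}.\tag{25}$$

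We apply this in both $v_-$ and $v_+$, and define $\hat g$ by the replacement of step (ii).

The kernels are eigenfunctions of the Laplacian with eigenvalue $-(1+\nu^2)$. Integration by parts shows that $\tilde g$ falls faster than any power of $\nu_\pm$, uniformly in the other variables. By step (iii), the integral for $\hat g$ converges absolutely and is bounded on the compact physical region. It may therefore be exchanged with the decay average, and Eq. (21) follows. ∎

All quantities in Section 2.5 are moments of this type, provided $w$ is smooth and supported inside $\big(4m_\tau^2,(M-m)^2\big)$. If $w$ vanishes around the $\psi(2S)$, events from that region contribute exactly zero on average. No event needs to be identified as resonant.

#### 2.6.1 Explicit weights

Define $\cosh y_\pm=k\cdot v_\pm/m$ and $\cosh\hat y_\pm=k\cdot u_\pm/m$. Both $\cos\theta$ and

$$q^2=M^2-m^2-2mm_\tau(\cosh y_-+\cosh y_+)$$

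are functions of $y_\pm$. For a weight $g(y_-,y_+)$, extended smoothly to compact support, we average Eq. (24) over $\hat N$ in the $D_s^*$ frame. The construction then reduces to a double sine transform:

$$\begin{aligned}\hat g&=\int_0^\infty\! d\nu_-d\nu_+\,G(\nu_-,\nu_+)\prod_\pm\omega_{-1+i\nu_\pm}(\eta_\pm)\,\frac{\sin\nu_\pm\hat y_\pm}{\sinh\hat y_\pm},\\ G&=\frac4{\pi^2}\int_0^\infty\! dy_-dy_+\,g\prod_\pm\sinh y_\pm\,\sin\nu_\pm y_\pm.\end{aligned}\tag{26}$$

The $q^2$ spectrum and the asymmetry thus require only the four invariants $k\cdot h_\pm$ and $h_\pm^2$.

The simplest test needs no transform. For $z=1$, Eq. (24) says that $\hat p=m_\tau\omega_1u$ has mean $p$ for any spin state. The analyzing power $\kappa$ changes sign at $m_h=m_\tau/\sqrt2\simeq1.26$ GeV, inside the $a_1$ peak. If the mass interval is chosen so that $\langle\kappa\tanh\eta\rangle=0$, one may replace $\omega_1$ by $1/\cosh\eta$, which gives

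$$\hat p_\pm=\frac{2m_\tau^2}{m_\tau^2+h_\pm^2}\,h_\pm.$$

Now let $r$ be the momentum of the $D_s^*$ or of its daughter $D_s$. In the dilepton frame, $r\cdot(p_+-p_-)=\sqrt{q^2}\,\beta_\ell\,\vec r\cdot\hat n$. This is odd in $\hat n$, so it selects $W_1$ in Eq. (4), and its moment scales as $\beta_\ell^3$. LFU therefore implies

$$\boxed{\ \frac1{\mathcal B_h^2}\int dq^2\,d\Gamma_{\rm selected}\ r\cdot(\hat p_+-\hat p_-)=\int_{q^2>4m_\tau^2}dq^2\,d\Gamma^\mu\left(\frac{\beta_\tau}{\beta_\mu}\right)^3r\cdot(p_+-p_-)\ }\tag{27}$$

The integrals cover the whole τ phase space, including all resonances. If $r$ is the $D_s$ momentum, the soft photon from the $D_s^*$ does not enter the weight.

### 2.7 Differential Decay Rate of $B_c\to D_s\ell^+\ell^-$

For the pseudoscalar meson only $V_0$, $A_0$ and $A_t$ occur, and the distribution is the first line of Eq. (8). The single sum rule $\rho_L^\tau=\rho_L^\mu$ is the known relation for $\Gamma(1-F_H)$ [5, 19]. The only further condition is $d_L\ge-\rho_L$.

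In terms of the usual form factors, $t=(M^2-m^2)^2f_0^2/(\lambda f_+^2)$, where $m$ is now the $D_s$ mass. This ratio is available from lattice QCD [20]. Neglecting $m_\mu$, Eq. (19) becomes

$$\left|R_{D_s}(q^2)-c_1-c_2t\right|\le c_2\,|1-t|.\tag{28}$$

Result 3 applies without change.

## 3 Phenomenological Analysis

### 3.1 Input Parameters

We use $M=6.275$ GeV, $m=2.1123$ GeV, $m_\tau=1.77693$ GeV, and the SM values $C_9=4.114$ and $C_{10}=-4.193$, as in Ref. [2]. All our numbers are evaluations of closed formulas. Table 1 lists the kinematic coefficients.

| $q^2$ (GeV²) | $\beta^2$ | $\beta^3$ | $c_1$ | $c_2$ | $\mathcal V$ |
|---|---|---|---|---|---|
| 14 | 0.098 | 0.031 | 0.242 | 0.212 | 1.66 |
| 15 | 0.158 | 0.063 | 0.314 | 0.251 | 1.49 |
| 16 | 0.211 | 0.097 | 0.368 | 0.272 | 1.50 |
| 17 | 0.257 | 0.130 | 0.413 | 0.283 | 2.20 |

*Table 1. Coefficients for $B_c\to D_s^*\tau^+\tau^-$. The variance factor $\mathcal V$ is defined in Eq. (30) and evaluated for $\langle\cos^2\theta\rangle=1/3$.*

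### 3.2 NP Scenarios

We follow the labels of Ref. [2], whose scenarios are taken from Refs. [1, 4]. The one-dimensional (1D) scenarios S1–S3 are lepton universal. The higher-dimensional scenarios, starting with S5, add a coupling to muons alone.

### 3.3 Analysis of the Physical Observables

#### 3.3.1 The SM and 1D NP scenarios

In the SM and in S1–S3, the ratios (12) equal one exactly. The conventional ratio $R$ has no such protection. At zero recoil $F_t=0$, and varying the $H_i$ moves $R$ between $\beta^3=0.14$ and $c_1+c_2=0.71$.

Our relations also check binned predictions. If $Y$ keeps one sign in a bin, the product $R\,A_{FB}^\tau/A_{FB}^\mu$ is a weighted mean of $\beta_\tau^2/\beta_\mu^2$. For the bin $[15\ \mathrm{GeV}^2,q^2_{\max}]$ it must lie between 0.158 and 0.272.

There is also a binned lower bound. The coefficients $c_1\pm c_2$ of $|V_i|^2$ and $|A_i|^2$ in the rate increase with $\beta$, and the Cauchy–Schwarz step of Result 2 holds for integrated quantities. Neglecting $m_\mu$, the bin-averaged observables therefore obey

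$$R\ \ge\ c_1-c_2\,(f_L^\mu+\delta),\tag{29}$$

with $c_{1,2}$ evaluated at the lower bin edge. Table 2 applies both statements to the predictions of Ref. [3].

| Quark model | $f_L^\mu$ | $A_{FB}^\mu$ | $A_{FB}^\tau$ | $R$ | $RA_{FB}^\tau/A_{FB}^\mu$ | Bound (29) |
|---|---|---|---|---|---|---|
| Relativistic | 0.303 | −0.358 | −0.215 | 0.342 | 0.205 | 0.110 |
| Light-front | 0.353 | −0.253 | −0.138 | 0.371 | 0.202 | 0.087 |
| Confined | 0.332 | −0.251 | −0.149 | 0.343 | 0.204 | 0.085 |

*Table 2. The first four numerical columns are the non-resonant SM values of Ref. [3] for $q^2\ge15$ GeV². The last two are derived here.*

The product is nearly model independent, although $A_{FB}^\tau$ varies by about 50%. In contrast, LFU alone allows values of $R$ far from 0.35. The agreement of the three models on $R$ rests on their shared dynamical assumptions.

For the bin $[14\ \mathrm{GeV}^2,q^2_{\max}]$, the product must be at least 0.098. The SM entries of Ref. [2] give $0.243\times0.326=0.079$. Unless $Y$ changes sign there, these entries cannot be binned observables in the usual sense. The value $f_L=2.402$ quoted for the low-$q^2$ bin points the same way, so we do not use those tables.

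#### 3.3.2 D>1 NP scenarios

A significant violation of Eq. (11) or (15) cannot be explained by hadronic effects. The size of a violation does depend on them.

For orientation only, set $H_i=0$ and consider scenarios without primed operators. The form factors then cancel. The ratio $\mathcal R_\Gamma$ is the τ/μ ratio of $C_9^2+C_{10}^2$, and $\mathcal R_{FB}$ is that of $C_9C_{10}$. Table 3 shows deviations of 4–20%.

| Scenario | $(C_9,C_{10})_\tau$ | $(C_9,C_{10})_\mu$ | $\mathcal R_\Gamma$ | $\mathcal R_{FB}$ |
|---|---|---|---|---|
| S5 | (4.324, −3.983) | (3.304, −4.358) | 1.16 | 1.20 |
| S6 | (3.704, −4.603) | (3.434, −4.333) | 1.14 | 1.15 |
| S7 | (3.149, −4.193) | (2.944, −4.193) | 1.05 | 1.07 |
| S8 | (3.024, −4.193) | (2.944, −4.113) | 1.04 | 1.05 |
| S9 | (4.114, −4.253) | (3.904, −4.043) | 1.11 | 1.11 |
| S10 | (4.114, −4.143) | (3.459, −4.143) | 1.17 | 1.19 |

*Table 3. Illustrative values for $H_i=0$, at the midpoints of the $1\sigma$ ranges listed in Ref. [2].*

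#### 3.3.3 Statistical cost of the visible sum rule

Take $r=k$ in Eq. (27) and a narrow mass interval around $m_\tau/\sqrt2$. There $\kappa=0$ and $\tanh\eta=1/3$, so

$$k\cdot\hat p_\pm=k\cdot p_\pm+\tfrac13x_\pm\sqrt{(k\cdot p_\pm)^2-m^2m_\tau^2},$$

with $x_\pm$ independent and uniform on $[-1,1]$. Each τ adds a variance $[(k\cdot p_\pm)^2-m^2m_\tau^2]/27$.

We use $(k\cdot q)^2=\lambda/4+m^2q^2$ and $k\cdot(p_+-p_-)=\frac12\sqrt\lambda\,\beta\cos\theta$. Relative to perfectly reconstructed τ momenta, the second moment of the event weight grows by the factor

$$\mathcal V=1+\frac1{54}\left[1+\frac{\lambda+4m^2q^2\beta^2}{\lambda\beta^2\langle\cos^2\theta\rangle}\right],\tag{30}$$

where the average is over the τ angular distribution at the given $q^2$.

Table 1 gives $\mathcal V\simeq1.5$–$2.2$ at the listed points. This compares the same selected events, so it excludes the loss from $\mathcal B_h^2$. Events from the $\psi(2S)$ do not bias Eq. (27), but they add to its statistical error.

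## 4 Summary and Conclusion

We have determined what τ–μ universality implies for the angular distributions of $B_c\to D_s^{(*)}\ell^+\ell^-$ at fixed $q^2$ when the hadronic amplitudes are unconstrained. Equations (11) and (15) are necessary and sufficient, and Eq. (20) gives the exact range of the conventional ratios. Additional input, such as form factors or analyticity in $q^2$, can narrow the inequalities, as Eq. (19) illustrates.

We have also shown that these conditions can be measured exactly from visible momenta, with no assumption about the τ spins. Smooth $q^2$ windows remain accessible even when $q^2$ is not known event by event. The lowest sum rule, Eq. (27), needs only a rescaling of the hadronic τ momenta.

These results have the following limits.

- QED corrections must be applied separately. The Coulomb correction to the τ pair, of order $\pi\alpha/2\beta$, is about 3%.
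- Result 3 uses hadronic τ decays and assumes ideal measurement, or a known nonvanishing efficiency. Backgrounds are not treated.
- We have quantified the statistical cost only for the lowest moment. Higher moments and narrow windows will cost more.

The SM rate of the $B_c$ τ mode is far below present sensitivity. The derivations use only Eq. (1) and the meson spins, so they also hold for $B\to K\ell^+\ell^-$ and for the P-wave part of $B\to K^*\ell^+\ell^-$. Those channels are the more likely first application.
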